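\documentclass{llncs}
\usepackage[utf8]{inputenc}
\usepackage{fullpage,amsmath,amssymb}
\def\B{\mathbb B}
\def\R{\mathbb R}
\def\C{\mathcal C}
\def\fast{\mathsf{fast}}
\def\slow{\mathsf{slow}}
\def\more{\mathsf{more}}
\def\less{\mathsf{less}}
\def\xin{x^{\mathrm{in}}}
\def\xout{x^{\mathrm{out}}}

\title{No Computable Semantics of Boolean Networks\\ Is Exact for Glass Models\\(Technical Report)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Chatain, Haar, Kol\v{c}\'ak and Paulev\'e \cite{CHKP} proved that the most permissive semantics of Boolean networks (BNs) is exact for a very liberal notion of refinement: it misses no reachable configuration and adds no spurious one. They asked for semantics playing the same role for narrower classes of quantitative models. The classical such class consists of the piecewise-affine ODEs of Glass and Kauffman \cite{GK}.

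This report proves that, for this class, the exact semantics cannot be computed. When the Boolean rules are fixed and the kinetic parameters range over all admissible values:
\begin{itemize}
\item the sequences of pulses displayed by two reporter components, between two given configurations, can form any recursively enumerable language;
\item it is undecidable whether a locally monotonic BN can go from a given configuration to a given fixed point. The same question is in P with the most permissive semantics and in PSPACE with the asynchronous one.
\end{itemize}
Both statements hold with free decay rates, with equal decay rates, and with rational rate laws of any bounded degree, which include Michaelis--Menten degradation. Undecidability extends to Hill ODEs in the steep limit, and to the three-valued traces of ODEs with graded regulation.

Some restriction on the rate laws is necessary. If degradation may be any increasing function, we show that the fully asynchronous semantics is exact for BNs without negative self-regulation.

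Thus any algorithmic abstraction of Glass models must either miss some of their behaviors or predict some that no parameter values produce.
\end{abstract}

\section{Boolean networks}

We write $\B=\{0,1\}$. A \emph{Boolean network} is a map $f:\B^n\to\B^n$, and the elements of $\B^n$ are its \emph{configurations}. Component $j$ is a \emph{regulator} of $i$ if $f_i$ depends on $x_j$. Component $i$ is \emph{stable} in $x$ if $f_i(x)=x_i$, and \emph{unstable} otherwise. We say that it is \emph{on} if $x_i=1$ and \emph{off} if $x_i=0$.

\begin{definition}[Monotonicity]
A BN is \emph{locally monotonic} if each $f_i$ is, in each variable, either non-decreasing or non-increasing. It has \emph{no negative self-regulation} if each $f_i$ is non-decreasing in $x_i$.
\end{definition}

\begin{definition}[Fully asynchronous path]
A sequence $x^0,\dots,x^L$ is a \emph{fully asynchronous path} if each $x^{k+1}$ is obtained from $x^k$ by switching one unstable component.
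\end{definition}

\section{Switching Refinements of Boolean Networks}

\subsection{Definitions}

We first describe the ODE models of a BN. We then isolate the one property of their rate laws on which the main theorem depends.

\subsubsection{With thresholds}

\begin{definition}[Switching refinement]
A \emph{switching refinement} of $f$ consists of thresholds $\theta_i>0$ and locally Lipschitz \emph{rate laws} $g_{i,x}:\R_{\ge0}\to\R$, for each component $i$ and configuration $x$, such that:
\begin{itemize}
\item $g_{i,x}$ depends on $x$ only through the regulators of $i$, and $g_{i,x}(0)\ge0$;
\item $g_{i,x}>0$ on $[0,\theta_i]$ if $f_i(x)=1$, and $g_{i,x}<0$ on $[\theta_i,\infty)$ if $f_i(x)=0$.
\end{itemize}
Its equations are $\dot z_i=g_{i,\sigma(z)}(z_i)$, where $\sigma(z)_j$ is $1$ if $z_j>\theta_j$ and $0$ if $z_j<\theta_j$.
\end{definition}

A \emph{Glass refinement} has affine laws $g_{i,x}(\xi)=\kappa_{i,x}-\gamma_{i,x}\xi$ with $\gamma_{i,x}>0$. It is \emph{uniform} if all the $\gamma_{i,x}$ are equal. It is \emph{standard} if its equations have the form
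\[
\dot z_i=\gamma_i\bigl(f_i(\sigma(z))-z_i\bigr),\qquad \gamma_i>0,\quad 0<\theta_i<1 .
\]

\begin{definition}[Trajectory]
A \emph{trajectory} is a continuous map $z:[0,\tau]\to\R_{\ge0}^n$ with finitely many \emph{crossing times}, all in $(0,\tau)$. At a crossing time, exactly one component is at its threshold, and it changes side. At other times no component is at its threshold and the equations hold. The successive values of $\sigma(z)$ form the \emph{itinerary}.
\end{definition}

For a class $\C$ of refinements, $y$ is \emph{$\C$-reachable} from $x$ if some refinement of $f$ in $\C$ has an itinerary from $x$ to $y$. Following \cite{CHKP}, a semantics is \emph{complete} for $\C$ if its reachability relation contains this one, and \emph{minimal} if it is contained in it. We call it \emph{exact} if it is both.

\subsubsection{With delay functions}

A \emph{timer} is a component $a$ with $f_a(x)=x_{u_a}$ for some other component $u_a$, its \emph{input}. A timer has only two rate laws, $g^0$ and $g^1$. Let $\psi$ solve $\dot\psi=g^0(\psi)$ with $\psi(0)=\theta_a$; it is strictly decreasing. The \emph{delay function} of $a$ is
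\[
\delta_a(T)=\int_{\psi(T)}^{\theta_a}\frac{d\xi}{g^1(\xi)} .
\]
This is the time needed to climb back to the threshold after falling from it for a time $T$. It is increasing, and $\delta_a(0)=0$.

\begin{example}
With $g^b(\xi)=\gamma^b(m^b-\xi)$, where $m^0<\theta_a<m^1$, one finds
\begin{equation}\label{eq:delta}
\delta_a(T)=\frac1{\gamma^1}\ln\bigl(1+\rho_a(1-e^{-\gamma^0T})\bigr),
\qquad \rho_a=\frac{\theta_a-m^0}{m^1-\theta_a}.
\end{equation}
\end{example}

\begin{definition}[Tame refinement]
A refinement is \emph{$K$-tame} if, for any two timers $a$ and $b$, there are no $T_1<\dots<T_{K+2}$ at which $\delta_a-\delta_b$ takes non-zero values of alternating signs.
\end{definition}

\begin{proposition}\label{pro:tame}
Glass refinements are $2$-tame. For every $D$ there is a $K$ such that all refinements whose laws are rational functions of degree at most $D$ are $K$-tame.
\end{proposition}
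\begin{proof}
By \eqref{eq:delta}, $1/\delta_a'(T)=Ae^{\gamma^0T}-B$ for some constants $A,B$. Hence $1/\delta_a'-1/\delta_b'$ is a linear combination of at most three real exponentials. It vanishes identically or has at most two zeros. Since $\delta_a(0)=\delta_b(0)$, Rolle's theorem shows that $\delta_a-\delta_b$ vanishes identically or has at most two positive zeros.

In general, $\psi(T)$ is determined by $\int_{\psi(T)}^{\theta_a}d\xi/|g^0(\xi)|=T$. For bounded degree, partial fractions express this integral, and the one defining $\delta_a$, through semialgebraic functions, $\ln$ and $\arctan$, uniformly in the coefficients. The sets $\{T:\delta_a(T)<\delta_b(T)\}$ therefore form a definable family in the o-minimal structure $\R_{\mathrm{an},\exp}$ \cite{DM}. The members of such a family have a uniformly bounded number of connected components. \qed
\end{proof}

\subsection{Relation with the asynchronous semantics}

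\subsubsection{Completeness}
The following fact is classical for Glass refinements \cite{GK,Snoussi}.

\begin{proposition}\label{pro:complete}
Every itinerary of a switching refinement is a fully asynchronous path.
\end{proposition}
\begin{proof}
If $z_i$ crosses $\theta_i$ upwards from configuration $x$, then $g_{i,x}(\theta_i)\ge0$, so $f_i(x)=1$. Downward crossings are symmetric. \qed
\end{proof}

\subsubsection{Minimality}
Theorem~\ref{thm:async} gives the converse when the degradation laws are left free. Its proof runs each step of the path on a time scale of its own.

\begin{theorem}\label{thm:async}
Let $f$ have no negative self-regulation. Every fully asynchronous path of $f$ is an itinerary of a switching refinement $\dot z_i=f_i(\sigma(z))-d_i(z_i)$, where each $d_i$ is increasing and Lipschitz, and $d_i(0)=0$.
\end{theorem}
\begin{proof}
Fix a component $i$. Consider a function $\delta$ on a large interval $[0,A^*]$ with $\delta(0)=0$ and $\delta'(0)=1$, such that $\delta'$ is continuous, positive, decreasing and piecewise affine. Put $U=\delta'/(1+\delta')$ and $R(A)=\int_0^AU$. Choose $\theta_i>R(A^*)$ and set
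\[
d_i(\theta_i-R(A))=U(A),\qquad d_i(\theta_i+R(A))=1-U(A).
\]
This extends to an increasing Lipschitz function with $d_i(0)=0$ and $d_i(\theta_i)=1/2$. Define the \emph{age} $A$ of the component by $|z_i-\theta_i|=R(A)$. While $i$ is stable, $\dot A=1$. While it is unstable, $\dot A=-(1-U)/U=-1/\delta'(A)$, so $\delta(A)$ decreases at unit speed.

Let the path be $x^0,\dots,x^L$, and put $\tau_k=\omega^{2^{-k}}$ for $k\ge-1$, with $\omega$ large. We want the trajectory to spend time $\tau_k$ in $x^k$. Start every component at age $\tau_{-1}$, and count $-1$ as an index at which it is stable.

Consider the maximal runs of indices at which $i$ is unstable, numbered $j=1,\dots,J$. Let the $j$th run begin at index $q_j$ and have total duration $Q_j$. Let the stable run preceding it begin at $p_j$ and have total duration $P_j$. As there is no negative self-regulation, $i$ switches only at the end of an unstable run. Put $\epsilon_j=0$ if it switches at the end of the $j$th one, $\epsilon_j=1$ otherwise, and $\epsilon_0=0$. It suffices to have
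\[
\delta(1)=\tfrac12,\qquad \delta(\epsilon_{j-1}+P_j)=Q_j+\tfrac12\epsilon_j\quad(1\le j\le J).
\]
Indeed, the age at the end of the $j$th unstable run is then $\epsilon_j$, so $i$ crosses exactly when prescribed.

As $\omega\to\infty$, we have $P_j\sim\tau_{p_j}$ and $Q_j\sim\tau_{q_j}$, with $p_1<q_1<p_2<\cdots$. From left to right, the polygon through the origin and the prescribed points has slope $1/2$, followed by slopes asymptotic to $\omega^{-c_j}$ for $j=J,\dots,1$, where $c_j=2^{-p_j}-2^{-q_j}>0$. Now $c_j\ge2^{-p_j-1}>2^{-p_{j+1}}>c_{j+1}$. So for large $\omega$ the slopes are positive and strictly decreasing, for all components at once. One can then choose $\delta'$ of the required form with these slopes as its mean values on the successive intervals. \qed
\end{proof}

Hence, for these BNs, the fully asynchronous semantics is exact for the class of all switching refinements, and reachability is in PSPACE. We now show that requiring the $d_i$ to be linear makes the problem undecidable.

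\subsection{Computational complexity}

We build a BN that simulates a counter machine. The difficulty is that the simulation must be correct for \emph{all} parameters and initial concentrations. Concentrations are never reset, so each delay depends on the past, and the network only sees the order of threshold crossings. It must therefore check its own kinetics, and block if a check fails.

Lemma~\ref{lem:program} implements a finite control, and Lemma~\ref{lem:tests} turns its observations into inequalities on delay functions. Lemma~\ref{lem:scale}, the only step using tameness, yields a rough comparison between durations that lie arbitrarily far apart. Lemma~\ref{lem:count} sharpens it into exact counting. Theorem~\ref{thm:main} follows.

\subsubsection{Programs}
A \emph{program} acts on finitely many inputs. Two of them, $\pi_0$ and $\pi_1$, are the \emph{reporters}; each of the others drives one timer. A path \emph{prints} the letter $b$ whenever $\pi_b$ switches on. The program is a finite automaton with an initial state and a final state, the latter without outgoing transitions. Each transition has a \emph{guard}, which prescribes the states of some timers, and a \emph{command}, which assigns values to some inputs.

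To obtain a BN, replace each transition by a directed chain of new vertices. The chain has a \emph{reader}, then a \emph{setter} and an \emph{acknowledger} for each assignment, then two idle vertices. Let $V$ consist of the states and the new vertices. The resulting graph has no loops, opposite arcs or triangles.

For $v\in V$, let $G_v$ be the guard if $v$ is a reader, the condition $x_u=b$ if $v$ acknowledges $u:=b$, and true otherwise. Let $P(v)$ be the set of predecessors of $v$, and $S_b(u)$ the set of setters of $u:=b$. For vertices $v$, inputs $u$ and timers $a$, define
\begin{align*}
f_v(x)&=\Bigl(x_v\vee\Bigl(G_v(x)\wedge\bigvee_{w\in P(v)}x_w\Bigr)\Bigr)\wedge\bigwedge_{w\in V\setminus(P(v)\cup\{v\})}\neg x_w,\\
f_u(x)&=\Bigl(x_u\vee\bigvee_{v\in S_1(u)}x_v\Bigr)\wedge\bigwedge_{v\in S_0(u)}\neg x_v,\\
f_a(x)&=x_{u_a}.
\end{align*}
This BN is locally monotonic and has no negative self-regulation. Let $\xin$ and $\xout$ be the configurations in which only the initial state, respectively only the final state, is on. Then $\xout$ is a fixed point. A transition is \emph{taken} at the instant its reader switches on.

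\begin{lemma}\label{lem:program}
Along any fully asynchronous path from $\xin$, the transitions taken form a path of the program from its initial state. Each guard holds when its transition is taken. Its command is completed before the next transition is taken, and inputs change in no other way.
\end{lemma}
\begin{proof}
Suppose $w$ is the only vertex that is on. Then $w$ is stable, and the unstable vertices are its successors $v$ with $G_v$ true. Once such a $v$ is on, it is stable and $w$ is unstable. No third vertex is unstable, as it would have both $w$ and $v$ as predecessors. So a single token moves along the graph.

Setters are not adjacent, so at most one is on. An input is unstable only when a setter assigning it the opposite value is on. The token cannot enter the following acknowledger before the input has that value. \qed
\end{proof}

\subsubsection{Markers and tests}
Our program has four \emph{pacemaker} timers $p_0,p_1,q_0,q_1$, a timer $o$, and further timers introduced below. It first switches on the inputs of these further timers, waits until they are all on, and switches on the inputs of $p_0$ and $q_0$. It then performs \emph{steps} $k=0,1,2,\dots$, each made of four transitions:
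\begin{enumerate}
\item wait for $p_{k\bmod2}$ to be on, switch its input off, and switch on that of $p_{(k+1)\bmod 2}$;
\item take a transition whose time is called $e_k$;
\item do as in item 1 with $q_0,q_1$;
\item take a transition whose time is called $e_k'$.
\end{enumerate}
The times $e_0<e_0'<e_1<\cdots$ are the \emph{markers}. A requirement \emph{at} a marker is placed in its guard. An assignment \emph{just after} a marker is placed in its command, and an assignment \emph{just before} it in the preceding command.

For a timer $a$ and markers $r=e_i<s<t$, we use two kinds of tests.
\begin{description}
\item[$\fast(a;r,s,t)$:] set $u_a:=0$ just after $e_{i-1}$; require $a$ off at $r$; set $u_a:=1$ just after $s$; require $a$ on at $t$.
\item[$\slow(a;r,s,t)$:] require $a$ on at $r$; set $u_a:=0$ just after $r$; set $u_a:=1$ just before $s$; require $a$ off at $t$.
\end{description}
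An integer $k$ in place of a marker stands for $e_k$. Tests of different timers run concurrently. In the schedule below, tests of the same timer never overlap. Lemmas~\ref{lem:tests}--\ref{lem:count} concern an arbitrary trajectory from $\xin$ and the markers it reaches.

\begin{lemma}\label{lem:tests}
If $\fast(a;r,s,t)$ is completed, then $\delta_a(s-r)<t-s$. If $\slow(a;r,s,t)$ is completed, then $\delta_a(s-r)>t-s$.
\end{lemma}
\begin{proof}
In the first case $z_a(r)<\theta_a$, and the input is off from $r$ until some $s'>s$. So $z_a(s')<\psi(s-r)$, and $a$ is not on before $s'+\delta_a(s-r)$.

In the second case the input is off during an interval $[r',s']\subset(r,s)$, and $z_a(r')>\theta_a$. So $z_a(s')>\psi(s-r)$, and $a$ is on from time $s'+\delta_a(s-r)$ for as long as its input stays on. \qed
\end{proof}

\subsubsection{A common time scale}
Fix $K$. For $1\le j\le K+2$, let $w_j=3$ if $j$ is odd and $w_j=10$ if $j$ is even. Write $k=40j$. The $j$th \emph{probe} is the interval $[e_{k-w_j},e_k]$, and $X_j$ is its length. Two timers $c,d$ are tested on every probe:
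\begin{equation}\label{eq:probe}
\begin{aligned}
&\slow(c;k-3,k,k+16),&&\fast(d;k-3,k,k+16)&&\text{if $j$ is odd},\\
&\fast(c;k-10,k,k+17),&&\slow(d;k-10,k,k+17)&&\text{if $j$ is even}.
\end{aligned}
\end{equation}
For each $j\le K+1$, four timers $a_j,a_j',b_j,b_j'$ link probe $j$ to probe $j+1$:
\begin{align}
&\slow(a_j;k-1,k,k+20),&&\slow(a_j';k+19,k+20,k+40),\label{eq:a0}\\
&\fast(b_j;k-w_j,k,k+3),&&\fast(b_j';k,k+37,k+40).\label{eq:b0}
\end{align}
For the rest of the execution, these four timers undergo tests of the opposite kind. With $k_0=k+30$ and $k_i=k+40(i+1)$ for $i\ge1$, these are
\begin{align}
&\fast(a;k_i,k_{i+1},k_{i+1}+21)&&\text{for all }i\ge0,\label{eq:a1}\\
&\slow(b;m-1,m,m+2)&&\text{for all even }m\ge k+40.\label{eq:b1}
\end{align}
Here $a=a_j$ for even $i$ and $a=a_j'$ for odd $i$, while $b=b_j$ if $4$ divides $m$ and $b=b_j'$ otherwise. The schedule is eventually periodic, so it needs only finitely many states.

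\begin{lemma}\label{lem:scale}
For a trajectory of a $K$-tame refinement, one of the probe lengths $T$ satisfies
\[
e_m-e_{m-1}\le T\le e_m-e_{m-120}
\]
for all multiples $m$ of $4$ with $m\ge40K+200$.
\end{lemma}
\begin{proof}
We first prove two claims, for each $j\le K+1$ and all $m$ as in the statement.

\emph{(A) If $X_j\le X_{j+1}$, then $e_m-e_{m-120}\ge X_{j+1}$.}
Put $\Phi=\delta_{a_j'}\circ\delta_{a_j}$. By \eqref{eq:a0}, $e_{k+20}-e_k<\delta_{a_j}(X_j)$, and then
\[
X_{j+1}\le e_{k+40}-e_{k+20}<\delta_{a_j'}(e_{k+20}-e_{k+19})\le\Phi(X_j).
\]
Let $Y_i=e_{k_{i+1}}-e_{k_i}$. Then $Y_0\ge X_{j+1}$ by inclusion, and \eqref{eq:a1} gives $Y_{2i+2}\ge\Phi(Y_{2i})$. If $Y_{2i}\ge X_{j+1}\ge X_j$, it follows that $Y_{2i+2}\ge\Phi(X_j)\ge X_{j+1}$. So $Y_{2i}\ge X_{j+1}$ for all $i$. Since $m-120\ge k+40$, the range $[m-120,m]$ contains some $[k_{2i},k_{2i+1}]$.

\emph{(B) If $X_j\ge X_{j+1}$, then $e_m-e_{m-1}\le X_{j+1}$.}
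Put $\Psi=\delta_{b_j'}\circ\delta_{b_j}$. By \eqref{eq:b0}, $\delta_{b_j}(X_j)<e_{k+3}-e_k$, and then
\[
\Psi(X_j)\le\delta_{b_j'}(e_{k+37}-e_k)<e_{k+40}-e_{k+37}\le X_{j+1}.
\]
Let $Z_i=e_i-e_{i-1}$. Then $Z_{k+40}\le X_{j+1}$ by inclusion, and \eqref{eq:b1} gives $Z_{i+4}\le\Psi(Z_i)$ for multiples $i\ge k+40$ of $4$. If $Z_i\le X_{j+1}\le X_j$, it follows that $Z_{i+4}\le\Psi(X_j)\le X_{j+1}$. The claim follows by induction.

By \eqref{eq:probe}, $\delta_c-\delta_d$ has alternating signs at $X_1,\dots,X_{K+2}$. By tameness, this sequence is not strictly monotonic. So some $T=X_{j+1}$ with $1\le j\le K$ is either at least both of its neighbors, or at most both. In the first case apply (A) to $j$ and (B) to $j+1$. In the second, apply (B) to $j$ and (A) to $j+1$. \qed
\end{proof}

\subsubsection{Counting}
Lemma~\ref{lem:scale} attaches to each timer a single number $\Delta_a=\delta_a(T)$, with which durations can be compared from both sides. For a multiple $m\ge400(K+1)$ of $200$, define
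\begin{align*}
\more(a;m,t)&=\fast(a;e_{m-120},e_m',t),&&\text{which implies }t-e_m'>\Delta_a;\\
\less(a;m,t)&=\slow(a;e_{m-1},e_m,t),&&\text{which implies }t-e_m<\Delta_a.
\end{align*}

\emph{Round} $\nu\ge0$ consists of the $400$ steps starting at step $m=400(K+1+\nu)$. We write $E_\nu=e_m$ and $E_\nu'=e_m'$. A \emph{working round} runs the following tests on four new timers, for $i=0,1$:
\[
\more(v_i;m+200i,e'_{m+200i+200}),\qquad \less(v_i';m+200i,e_{m+200i+200}).
\]
With $\alpha=\Delta_{v_0}+\Delta_{v_1}$ and $\alpha'=\Delta_{v_0'}+\Delta_{v_1'}$, they give
\begin{equation}\label{eq:round}
E_{\nu+1}'-E_\nu'>\alpha,\qquad E_{\nu+1}-E_\nu<\alpha'.
\end{equation}
A \emph{calibration round} exchanges $v_i$ and $v_i'$. It satisfies \eqref{eq:round} with $\alpha$ and $\alpha'$ exchanged.

A \emph{lane} is a further pair of timers $h,h'$. A \emph{working block} of the lane, starting in round $\nu$ at step $m$, runs $\less(h;m,\cdot)$ and $\more(h';m,\cdot)$ with their last markers chosen as follows.
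\begin{itemize}
\item At $E_{\nu+1},E_{\nu+2},\dots$ the two timers must be in the same state. The block \emph{ends} at the first of these markers at which both are on.
\item At each of $E'_{\nu+1},E'_{\nu+2},\dots$ before the block ends, both must be off.
\end{itemize}
A \emph{calibration block} exchanges $h$ and $h'$.

All lanes start a calibration block in round $0$. The program requires these blocks to end at a common marker $E_N$. The integer $N\ge1$ depends on the trajectory and is not stored. Rounds $0,\dots,N$ are calibration rounds, round $N+1$ has no tests of its own, and all later rounds are working rounds. Working blocks start in round $N+2$ or later.

\begin{lemma}\label{lem:count}
Consider a trajectory of a $K$-tame refinement and a working block starting in round $\nu$. The block cannot end before $E_{\nu+N}$. If the trajectory reaches $E'_{\nu+N}$, the block has ended at $E_{\nu+N}$.
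\end{lemma}
\begin{proof}
By \eqref{eq:round}, for $\ell\ge1$,
\begin{align*}
\ell\alpha<E'_{\nu+\ell}-E'_\nu<E'_{\nu+\ell}-E_\nu<\Delta_h&\quad\text{if the block is still running at }E'_{\nu+\ell},\\
\Delta_{h'}<E_{\nu+\ell}-E'_\nu<E_{\nu+\ell}-E_\nu<\ell\alpha'&\quad\text{if it ends at }E_{\nu+\ell}.
\end{align*}
The same reasoning for the calibration block of the lane gives $(N-1)\alpha'<\Delta_{h'}$ and $\Delta_h<N\alpha$. Thus $\ell<N$ in the first case, and $\ell>N-1$ in the second. \qed
\end{proof}

\subsubsection{Reachability}
Since all blocks last the same number of rounds, the lag between two lanes can store a counter.

\begin{theorem}\label{thm:main}
Given $K\ge2$ and a recursively enumerable language $\mathcal L\subseteq\{0,1\}^*$, one can compute a locally monotonic BN without negative self-regulation, with two reporters, a configuration $\xin$ and a fixed point $\xout$, such that:
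\begin{enumerate}
\item in every $K$-tame refinement, every trajectory from $\xin$ to $\xout$ prints a word of $\mathcal L$;
\item every word of $\mathcal L$ is printed by a trajectory from $\xin$ to $\xout$ of a standard refinement, for a non-empty open set of parameters and initial points.
\end{enumerate}
\end{theorem}
\begin{proof}
We use a deterministic machine with counters $1,\dots,M$. It receives an integer $\iota\ge0$ in counter $1$, the others being $0$. A move depends on the control state and on which counters are zero. It adds some $\epsilon_i\in\{-1,0,1\}$ to each counter $i$, never making it negative, and it may print a letter or halt. Such machines are Turing complete \cite{Minsky}. We can therefore compute one whose halting runs, over all $\iota$, print exactly the words of $\mathcal L$.

\emph{The program.}
Take lanes $0,\dots,M$. Just after $E_N$, switch on the input of $o$. Let $E_{N+1+\iota}$ be the first of $E_{N+1},E_{N+2},\dots$ at which $o$ is on. The first working block of lane $1$ starts in round $N+2+\iota$, and that of every other lane in round $N+2$.

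When the $j$th working block of lane $0$ ends, the program selects the $j$th move of the machine. It treats counter $i$ as zero if and only if the $j$th working block of lane $i$ ends at the same marker. To print $b$, it switches $\pi_b$ on just after this marker and off just after the next one.

When the $j$th working block of lane $i$ ends at $E_\nu$, the next is scheduled for round $\nu+2+\epsilon_i$. Here $\epsilon_i$ comes from the $j$th move, and $\epsilon_0=0$. The program requires the $j$th block of each lane to end no earlier than the $j$th block of lane $0$, and strictly before the $(j+1)$th. It therefore stores at most one pending $\epsilon_i$ per lane, and has finitely many states.

If the move selected at $E_\nu=e_m$ halts, the program continues up to $e_{m+2}$. It then switches all inputs off, waits until all timers are off, and enters its final state.

\emph{Proof of 1.}
By Proposition~\ref{pro:complete} and Lemma~\ref{lem:program}, the trajectory follows an execution ending in the final state. It passes the marker $E'_\nu$ that follows the halting move. By Lemma~\ref{lem:count}, up to that marker each working block ends exactly $N$ rounds after its start.

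Let $s_i^j$ be the starting round of the $j$th working block of lane $i$. Then $s_i^{j+1}=s_i^j+N+2+\epsilon_i$. By induction, $s_i^j-s_0^j$ is the value of counter $i$ before move $j$ on input $\iota$, and every zero test is answered correctly. If the first move halts before $o$ is seen on, the same holds with any $\iota>0$. Hence the printed word is that of a halting run.

\emph{Proof of 2.}
Fix a halting run, with input $\iota$, and an integer $N$ larger than all its counter values. These data determine an intended execution of the program, with a last step $k^*$. Fix $\eta>0$ with $(k^*+1)\eta<1/4$. Give each timer $a\ne d$ a nominal delay $D_a$:
\[
\begin{array}{c|c|c|c|c|c|c|c}
p_0,p_1&q_0,q_1&c&a_j,a_j'&b_j,b_j'&v_i,v_i'&h,h'&o\\\hline
1&1+\eta&16.5&20.5&2.5&200+100\eta&400N-200&400\iota+200
\end{array}
\]
For $d$, take $\theta_d=0.92$ and $e^{-\gamma_d}=\lambda=0.9$.

Consider first an idealized system. The control takes no time, and $d$ follows its ODE in $[0,1]$. Any other timer $a$ goes off with its input, and comes on $D_a$ after it. Up to a shift of time, $e_k=k$ and $e_k'=k+(k+1)\eta$. From the table, $D_a<t-s$ in each $\fast$ test and $D_a>t-s$ in each $\slow$ test. Each timer is on again before the first marker of its next $\slow$ test. Blocks last $N$ rounds, and $o$ is first seen on at $E_{N+1+\iota}$.

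It remains to check $d$. On an odd probe its input is off during $[k-4,k]$, so
\[
z_d(k-3)\le\lambda<\theta_d,\qquad z_d(k+16)\ge1-(1-\theta_d\lambda^4)\lambda^{16}>0.926 .
\]
On an even probe,
\[
z_d(k+17)\le1-(1-\lambda^{10})\lambda^{17}<0.892,\qquad z_d(k+25)\ge1-\lambda^{25}>0.928 .
\]
So $d$ passes its tests and is on again before the next probe. The idealized system thus follows the intended execution, and all these inequalities are strict.

Now give every component other than $d$ the same large decay rate $\gamma$. Give the vertices and inputs the threshold $1/2$, and each timer $a\ne d$ the threshold $1-e^{-\gamma D_a}$. Start from a point of $(0,1)^n$ in configuration $\xin$, with all timers below $1/2$, outside the null set of Lemma~\ref{lem:perturb}(ii). Put $\varepsilon=(\ln2)/\gamma$. Solving the scalar equations shows that:
\begin{itemize}
\item a vertex or input that stays unstable switches within time $\varepsilon$;
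\item a timer $a\ne d$ is at or below $1/2$ once its input has been off for time $\varepsilon$;
\item from such a level, it comes on between $D_a-\varepsilon$ and $D_a$ after its input does.
\end{itemize}
The intended execution is finite and does not depend on $\gamma$. By induction along it, for large $\gamma$ each transition is taken within $O(\varepsilon)$ of its idealized time and reads the same timer states. The trajectory therefore prints the word and reaches $\xout$. Openness is Lemma~\ref{lem:perturb}(i). \qed
\end{proof}

\subsubsection{Equal decay rates}
The refinement just constructed is uniform except for $d$. In a uniform refinement the graphs of two delay functions never cross, so the tests \eqref{eq:probe} cannot all succeed. A change of clock replaces them.

\begin{theorem}\label{thm:uniform}
The statement of Theorem~\ref{thm:main} also holds with uniform Glass refinements in item 1 and uniform standard refinements in item 2.
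\end{theorem}
\begin{proof}
Use the same program with $K=0$, without $c$, $d$ and the tests \eqref{eq:probe}. Item 2 is proved as before.

For item 1, let $\gamma$ be the decay rate and $\phi(t)=e^{\gamma t}$. By \eqref{eq:delta}, the inequalities of Lemma~\ref{lem:tests} are equivalent to the same inequalities between $\rho_a(\phi(s)-\phi(r))$ and $\phi(t)-\phi(s)$. They involve no marker before $e_{37}$.

Consider the increasing affine map sending $\phi([e_{37},e_{40}])$ onto $\phi([e_{70},e_{80}])$. Let $\mu$ be its slope and, if $\mu\ne1$, let $C$ be its fixed point. Then $C<\phi(e_{37})$ if $\mu>1$, and $C>\phi(e_{80})$ if $\mu<1$. Define a new clock and new delay functions:
\[
\begin{array}{c|c|c|c}
&\mu>1&\mu=1&\mu<1\\\hline
\tilde t&\ln(\phi(t)-C)&\phi(t)&-\ln(C-\phi(t))\\
\tilde\delta_a(T)&\ln(1+\rho_a(1-e^{-T}))&\rho_aT&-\ln(1-\rho_a(e^T-1))
\end{array}
\]
In the last column, $-\ln$ of a non-positive number means $+\infty$. By substitution, Lemma~\ref{lem:tests} holds for $\tilde t$ and $\tilde\delta_a$ whenever the three markers have finite new times. The two probes now have the same length $X$.

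If $\mu<1$, we must check that all markers have finite new times. This holds up to $e_{80}$, so \eqref{eq:b0} shows that $\tilde\delta_{b_1}(X)$ is finite and $\tilde\delta_{b_1'}(\tilde\delta_{b_1}(X))<X$. In a $\slow$ test, if $\tilde s$ and $\tilde\delta_a(\tilde s-\tilde r)$ are finite, then
\[
\phi(t)-\phi(s)<\rho_a(\phi(s)-\phi(r))<C-\phi(s),
\]
so $\tilde t$ is finite. The induction of claim (B) thus carries finiteness through all the tests \eqref{eq:b1}. The last marker of the execution ends one of these tests.

Claims (A) and (B) only use that delay functions are non-decreasing. Both apply to $j=1$ in the new clock, and give the conclusion of Lemma~\ref{lem:scale} with $T=X$. The proofs of Lemma~\ref{lem:count} and of item 1 then apply unchanged. \qed
\end{proof}

\begin{corollary}\label{cor:main}
Let $\C$ be any class lying between the standard and the $K$-tame refinements for some $K$, or between the uniform standard and the uniform Glass refinements. Then $\C$-reachability of a fixed point in a locally monotonic BN is undecidable. Hence no semantics with decidable reachability is exact for $\C$.

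For Glass refinements and for standard refinements, uniform or not, the problem is $\Sigma^0_1$-complete. For these four classes, the languages printed between two configurations are exactly the recursively enumerable ones.
\end{corollary}
\begin{proof}
In the networks above, $\xout$ is $\C$-reachable from $\xin$ if and only if $\mathcal L\ne\emptyset$, which is a $\Sigma^0_1$-complete property. Glass refinements are covered by Proposition~\ref{pro:tame}. The upper bounds follow from Lemma~\ref{lem:perturb}(i). \qed
\end{proof}

Taking $\mathcal L$ undecidable gives one fixed BN for which no algorithm tells whether a given sequence of reporter pulses, between $\xin$ and $\xout$, is compatible with some Glass model.

\subsubsection{Continuous regulation}
Let $\bar f_i$ be the multilinear extension of $f_i$ to $[0,1]^n$. As in \cite{Wittmann}, replacing the step functions of a standard refinement by sigmoids $H_j$ gives
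\begin{equation}\label{eq:sigmoid}
\dot z_i=\gamma_i\bigl(\bar f_i(H_1(z_1),\dots,H_n(z_n))-z_i\bigr).
\end{equation}
The \emph{Hill model} of exponent $m$ has $H_j(\xi)=\xi^m/(\xi^m+\theta_j^m)$. Call $y$ \emph{steeply reachable} from $x$ if there are rates, thresholds, a time $\tau$ and a set of positive measure of points of $[0,1]^n$ in configuration $x$ with the following property: from each of these points, the Hill model visits $y$ before time $\tau$ for all large $m$.

\begin{corollary}
Steep reachability is undecidable.
\end{corollary}
\begin{proof}
Take the BN of Theorem~\ref{thm:main} with $K=2$. If $\mathcal L\neq\emptyset$, item 2 and Lemma~\ref{lem:perturb}(iii) show that $\xout$ is steeply reachable from $\xin$.

Conversely, crossing times cannot accumulate in a standard refinement started in $\xin$. Indeed, each transition of the program causes finitely many crossings, and Lemma~\ref{lem:scale} allows only finitely many steps in bounded time. By Lemma~\ref{lem:perturb}(ii), almost every initial point therefore has a trajectory extending beyond time $\tau$. By Lemma~\ref{lem:perturb}(iii), steep reachability forces one of these to visit $\xout$. So $\mathcal L\ne\emptyset$. \qed
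\end{proof}

Finally, we let different targets read a changing component differently, which is the situation motivating \cite{CHKP}. In a \emph{graded refinement}, each component has an interval $[\theta_i^-,\theta_i^+]\subset(0,1)$ of positive length. Its state is $0$ below this interval, $*$ inside and $1$ above. The equations are $\dot z_i=\gamma_i(F_i(z)-z_i)$ with $0\le F_i\le1$, where $F_i$ agrees with $f_i$ whenever no regulator of $i$ is in state $*$. This covers separate thresholds for each influence, ramp functions, and smooth sigmoids that are constant outside the intervals. The \emph{trace} of a solution is its sequence of states in $\{0,*,1\}^n$.

\begin{corollary}\label{cor:graded}
It is undecidable whether some graded refinement of a BN has a solution from $x$ to $y$ with at most one component in state $*$ at any time. This remains true if the $F_i$ must be smooth. In particular, no algorithm turns a BN into a finite automaton accepting exactly the finite traces of its graded refinements.
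\end{corollary}
\begin{proof}
Take the same BN. Suppose $\mathcal L\neq\emptyset$. Apply Lemma~\ref{lem:perturb}(iii) with smooth $H_j$ equal to $0$ below $\theta_j-1/m$ and to $1$ above $\theta_j+1/m$. The limit trajectory never has two components at their thresholds, so for large $m$ we obtain a solution as required.

Conversely, consider such a solution from $\xin$ to $\xout$. A component can leave a Boolean state only if it is unstable in the current configuration. So the Boolean configurations visited form a fully asynchronous path, up to repetitions, and Lemma~\ref{lem:program} applies. Take as markers the times at which the readers complete their passages through $*$.

In a $\fast$ test the input is in state $0$ throughout $[r,s]$, and $F_a\le1$ afterwards. In a $\slow$ test $F_a\ge0$ on $[r,s]$, and the input is in state $1$ throughout $[s,t]$. By comparison, Lemma~\ref{lem:tests} holds with the delay functions of the standard refinement with rates $\gamma_a$ and thresholds $\theta_a^-$. Item 1 of Theorem~\ref{thm:main} uses only these two lemmas and tameness, so $\mathcal L\ne\emptyset$.

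The last statement follows because the condition on the trace is regular. \qed
\end{proof}

\section{Discussion}

The question of exact semantics for subclasses of refinements is raised in the discussion of \cite{CHKP}. Its answer depends sharply on the class. For locally monotonic BNs without negative self-regulation:
\begin{center}
\begin{tabular}{l|l|l}
refinements&exact semantics&reachability\\\hline
all multivalued refinements \cite{CHKP}&most permissive&in P\\
one threshold, free degradation (Theorem~\ref{thm:async})&fully asynchronous&in PSPACE\\
one threshold, linear degradation (Corollary~\ref{cor:main})&none computable&$\Sigma^0_1$-complete
\end{tabular}
\end{center}
Naldi, Richard and Tonello \cite{NRT} give a semantics capturing multivalued refinements with one threshold per influence. Cummins et al.\ \cite{Cummins} exhibit behaviors of multi-threshold models that asynchronous BNs miss.

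The closest undecidability results concern one system with prescribed rates: piecewise-constant derivative systems \cite{AMP} and the hybrid gene networks of Wurm and Sun \cite{WS}. In those reductions the rates are chosen so as to perform exact arithmetic. For piecewise-linear gene networks, Ben-Hur and Siegelmann \cite{BS} simulate memory-bounded Turing machines. Say and Ak{\i}n \cite{SA} prove that sound and complete qualitative simulation is impossible for a modeling language containing exact arithmetic constraints. Here the instance contains only Boolean rules, and the simulation has to withstand every choice of kinetics.

Several tools come from earlier work. Storing counters as lags relative to an unknown period goes back to parametric timed automata \cite{AHV}, and Doyen \cite{Doyen} showed that strict guards suffice for undecidability there. Those automata have exact clocks that can be reset, for which Lemma~\ref{lem:scale} provides a substitute. Delay functions of this kind are used in circuit timing by F\"ugger, Najvirt, Nowak and Schmid \cite{FNNS}. Token passing is a usual device of asynchronous circuit design. The simplification of trajectories under equal decay rates is standard for Glass networks \cite{Edwards}.

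The results have limits. Trajectories with simultaneous crossings or sliding along a threshold are not considered. The parameters used in Theorem~\ref{thm:main} involve widely separated delays, and the case of parameters confined to a fixed compact set is not settled here. Neither is that of Hill models with bounded exponents. For graded refinements, Corollary~\ref{cor:graded} concerns traces, and makes no claim about unconstrained reachability.

\appendix
\section{Perturbation of Glass Trajectories}

The following facts are of a standard kind. We prove them in the form used above.

\begin{lemma}\label{lem:perturb}
\begin{enumerate}
\item[(i)] The itinerary of a trajectory of a Glass refinement is unchanged by small changes of the parameters and initial point. The itineraries of the Glass refinements of $f$ are recursively enumerable, uniformly in $f$. The same holds for the uniform, standard and uniform standard subclasses.
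\item[(ii)] Consider a standard refinement of a BN without negative self-regulation. For almost every initial point, the solution continues through single crossings, forever or until its crossing times accumulate.
\item[(iii)] Let $z$ be a trajectory in $[0,1]^n$ of such a refinement. Let $H_j^m:[0,1]\to[0,1]$ be Lipschitz functions converging to the step function at $\theta_j$, uniformly outside each neighborhood of $\theta_j$. Then the solutions $z^m$ of \eqref{eq:sigmoid} from $z(0)$ converge uniformly to $z$, and have the same itinerary for large $m$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Since $g_{i,x}(\theta_i)\ne0$, crossings are transversal. Along a given itinerary, the crossing times and points are thus continuous functions of the data, built from arithmetic operations, $\exp$ and $\ln$. Each coordinate is monotonic between crossings. So the itinerary is realized if and only if finitely many strict inequalities between these functions hold. This condition is open, and it is semi-decidable for rational data. Rational data are dense in each of the four classes.

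(ii) Without negative self-regulation, a component that reaches its threshold alone crosses it and moves away. The solution can therefore be continued unless two components reach their thresholds together. Fix these two components and the preceding itinerary. The point where this happens lies in an affine space of dimension $n-2$. By transversality, the initial point is a smooth function of that point and of the time spent in the first configuration. Such initial points form a null set, and there are countably many cases.

(iii) Away from the crossing times, the vector fields converge uniformly near $z$, and Gronwall's inequality applies. All speeds are bounded by $\max_i\gamma_i$, so a window of width $\varepsilon$ around a crossing time adds an error $O(\varepsilon)$. Letting $m\to\infty$ and then $\varepsilon\to0$ gives uniform convergence.

In a small window around a crossing of $i$, no other component is near its threshold, and $f_i$ has the same value on both sides. Hence $\bar f_i(H^m(z^m))$ converges uniformly to that value there. For large $m$, $z_i^m$ is then strictly monotonic in the window and crosses $\theta_i$ exactly once. \qed
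\end{proof}

\end{document}
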